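\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fo}{{\mathfrak o}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Sym}{Sym}
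\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Specialization for algebraic groups]{Specialization of equivariant birational types for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kresch and Tschinkel proved that birational types of finite group actions specialize in characteristic zero. We show that this holds for all actions of an algebraic group if and only if the group contains no additive subgroup. For generically free actions of any linear algebraic group we prove specialization after multiplication by an explicit projective space. The factor is unnecessary for stable actions of reductive groups, but cannot be omitted in general. In residue characteristic $p$, specialization fails for $(\Z/p\Z)^2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}
Let $G$ be an algebraic group over a field $k$ of characteristic zero, and put $\fo=k[[t]]$ and $K=k((t))$. A \emph{smooth model} is a smooth projective $\fo$-scheme $\cX$ with a $G$-action, whose generic fiber $X$ is a $G$-variety; its special fiber is denoted by $X_0$. Writing $\sim_G$ for equivariant birationality, we ask whether two smooth models $\cX$ and $\cX'$ must satisfy
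\begin{equation}
\label{eqn.S}
X\sim_G X'\quad\Longrightarrow\quad X_0\sim_G X'_0. \tag{S}
\end{equation}

For trivial $G$ this is the theorem of Kontsevich and Tschinkel \cite{KT}, which followed the stable version of Nicaise and Shinder \cite{NS}. Kresch and Tschinkel proved \eqref{eqn.S} for generically free actions of finite groups, by means of their equivariant Burnside volume \cite[Cor.\ 6.8]{BnG}. Later developments include specialization for Deligne--Mumford stacks \cite{DM} and for the equivariant decomposition of the diagonal \cite{Lin}; see the survey \cite{Survey}. We are not aware of earlier work on \eqref{eqn.S} for groups of positive dimension.

Our first result determines the groups for which \eqref{eqn.S} holds with no hypothesis on the actions.

\begin{theo}
\label{thm.A}
The implication \eqref{eqn.S} holds for all pairs of smooth models if and only if $G_{\bar k}$ has no subgroup isomorphic to $\G_a$, i.e., $G^\circ$ is a semi-abelian variety.
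\end{theo}

For generically free actions we can treat every linear algebraic group. A generically free $G$-variety $X_0$ determines a $G$-torsor $\alpha$ over $F=k(X_0)^G$, and thus an inner twist $G_\alpha$ of $G$. We put
\[ m(X_0):=\text{the largest dimension of a unipotent $F$-subgroup of $G_\alpha$}. \]
This is at most the dimension of a maximal unipotent subgroup of $G_{\bar k}$. It vanishes when $G$ is finite, when $G^\circ$ is a torus, and when $G_\alpha^\circ$ is reductive and anisotropic.

\begin{theo}
\label{thm.B}
Let $G$ be linear, and let $\cX$ and $\cX'$ be smooth models with $X\sim_GX'$, such that $G$ acts generically freely on $X_0$ and $X'_0$.
\begin{itemize}
\item[(i)] If $G$ is reductive, and $X_0$ and $X'_0$ have stable points for some ample linearized line bundles on $\cX$ and $\cX'$, then $X_0\sim_GX'_0$.
\item[(ii)] If $X$ is geometrically irreducible, then
\[ X_0\times\PP^{m}\sim_G X'_0\times\PP^{m},\qquad m=m(X_0)=m(X'_0), \]
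with trivial action on $\PP^m$.
\end{itemize}
\end{theo}

For instance, linearizability specializes for generically free actions of $PGL_r$ and $O_r$ (Corollary \ref{cor.lin}). One would like to have \eqref{eqn.S} for all generically free actions, and over every DVR. Both statements are false:
\begin{itemize}
\item Over an algebraically closed field, \eqref{eqn.S} fails for generically free actions of $\G_a\rtimes\mu_5$, of $PGL_2\times PGL_5$, and of $G\times\mu_5$ for every reductive $G$ such that $G^\circ$ is not a torus (Section \ref{sec.fail}). In the first two examples $m=1$, so the factor in Theorem \ref{thm.B}(ii) is the smallest possible.
\item In every residue characteristic $p>0$, mixed or equal, there is a surface with an action of $(\Z/p\Z)^2$ that has infinitely many smooth reductions with faithful, pairwise nonbirational actions (Theorem \ref{thm.wild}).
\end{itemize}
We do not decide whether the factor is ever optimal when $m\ge2$, whether \eqref{eqn.S} holds for generically free actions of $\G_a$ itself, or whether it holds for groups of order prime to a positive residue characteristic.

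The positive half of Theorem \ref{thm.A} follows the weak factorization method of \cite{KT} and \cite{BnG}. This method needs equivariant splittings of sequences of normal bundles. These are unavailable even for reductive $G$, because centers of blow-ups can have nonreductive generic stabilizers. For Theorem \ref{thm.B} we construct a second volume, using torsors on root stacks of models of the quotient. We compute it on stable actions with Kirwan's partial desingularization, and reduce the general case to the stable one by multiplying by a flag variety.

\section{Preliminaries: algebra}
\label{sec.alg}
Algebraic groups, including reductive ones, need not be connected. A \emph{$G$-variety} is a nonempty reduced separated $G$-scheme of finite type over a field, in which every nonempty invariant open subset is dense. The special fiber of a smooth model is a $G$-variety, since open and closed subschemes lift uniquely to $\cX$. A point is \emph{stable} if it is semistable, its orbit is closed in the semistable locus, and its stabilizer is finite.

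Let $G$ be linear and $X$ a generically free $G$-variety. A dense open subset of $X$ is a $G$-torsor over a variety with function field $F=k(X)^G$. Its generic fiber $\alpha$ is the \emph{generic torsor}, and the equivariant birational type of $X$ amounts to the isomorphism class of $(F,\alpha)$. For a quasiprojective $G$-scheme $Y$, let ${}^\alpha Y$ be the twist over $F$. We use two standard facts (see, e.g., \cite{DR}):
\begin{itemize}
\item The $F$-points of ${}^\alpha Y$ are the equivariant rational maps $X\dashrightarrow Y$.
\item If ${}^\alpha Y$ is $F$-rational of dimension $d$, then $X\times Y\sim_GX\times\PP^d$.
\end{itemize}

\begin{lemm}
\label{lem.split}
Suppose that $G_{\bar k}$ does not contain $\G_a$. Let $Y$ be a $G$-variety, and $A\to Y$ an equivariant torsor under an equivariant vector bundle $N$. Then $A$ and $N$ are equivariantly birational over $Y$.
\end{lemm}

\begin{proof}
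We need an equivariant rational section. By Rosenlicht's theorem \cite{Ros}, after shrinking $Y$ there is a geometric quotient, whose generic fiber $Y_F$ is a homogeneous space over $F=k(Y)^G$. Choose a finite Galois extension $F'/F$ and $y\in Y_F(F')$, with stabilizer $H$. Since $H^\circ$ is semi-abelian, $H$ acts on the affine space $A_y$ through a group whose identity component is a torus. Such a group is linearly reductive, so there is a fixed point in $A_y(F')$. This gives an equivariant section over $Y_{F'}=G_{F'}/H$. The average of its Galois conjugates is an equivariant section over $Y_F$.
\end{proof}

\begin{lemm}
\label{lem.torsor}
Let $G$ be linear, and let $\mathfrak R$ be a regular separated Deligne--Mumford stack of finite type over $\fo$. If two $G$-torsors on $\mathfrak R$ are isomorphic over a dense open substack, then they are isomorphic at every field-valued point of $\mathfrak R$.
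\end{lemm}

\begin{proof}
A field-valued point lifts to a smooth chart \cite[Thm.\ 6.3]{LMB}, so it suffices to treat the closed point of a regular local $k$-algebra. Dividing by one regular parameter at a time, we reduce to a DVR, and after completion to $\kappa[[s]]$. By Hensel's lemma both torsors are then constant. The scheme of isomorphisms between their special fibers is a torsor under an algebraic group over $\kappa$, and it has a $\kappa((s))$-point. The component containing this point is a torsor under the identity component, and a smooth compactification of it has a $\kappa$-point. By Florence's theorem \cite{Flo}, a homogeneous space over a perfect field that is birational to a variety with a smooth rational point has a rational point.
\end{proof}

The next statement is a version over nonclosed fields of the shifting trick from the theory of moment polytopes, cf.\ \cite{Brion}. For the structure of reductive groups over a field we refer to \cite{BT}.

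\begin{lemm}
\label{lem.stable}
Let $H$ be a connected reductive group over a field $F$ of characteristic zero, $P$ a minimal parabolic $F$-subgroup, $V$ a representation, and $x\in\PP(V)(F)$ a point with trivial stabilizer. There exist $j>0$ and an ample linearized line bundle $\cN$ on $H/P$, such that $\{x\}\times H/P$ contains a stable point for $\cO(j)\boxtimes\cN$.
\end{lemm}

\begin{proof}
Let $O=Hx$, and let $R$ be the homogeneous coordinate ring of its closure $\overline O$. Choose a reduced ample divisor $A$ on $H/P$, empty if $P=H$. The set
\[ W=(\overline O\setminus O)\cup\{h^{-1}x\mid hP\in A\} \]
is a proper closed $P$-invariant subset of $\overline O$. Take a nonzero graded piece of positive degree of its ideal, and let $E\neq0$ be the subspace fixed by the unipotent radical $U$ of $P$. As $H(F)$ is dense in $H$, evaluation at a suitable $F$-point of the cone over $O$ is a nonzero element $e\in E^\vee$.

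Since $P$ is minimal, $P/U$ is an extension of a split torus by a connected anisotropic reductive group $M$. By Kempf \cite[\S 4]{Kempf}, if the orbit closure of a nonzero rational vector contains $0$, then a cocharacter defined over $F$ drives the vector to $0$. Hence $0\notin\overline{Me}$, and there is an $M$-invariant $f\in\Sym^iE$, with $i>0$ and $f(e)\ne0$. Decomposing under the split torus, we may take $f$ to be a $P$-eigenvector. Its image in $R$ is a nonzero $P$-eigenvector $s$, of some degree $j>0$, that vanishes on $W$.

The formula $(y,hP)\mapsto s(h^{-1}y)$ defines an invariant section $\tilde s$ of $\cO(j)\boxtimes\cN$ on $\overline O\times H/P$, where $\cN$ is determined by the character of $s$. Its restriction to $\{x\}\times H/P$ is nonzero and vanishes on $A$. Effective divisors on $H/P$ are nef, so $\cN$ is ample. The affine open set $\{\tilde s\ne0\}$ lies in $O\times H/P$. All of its stabilizers are trivial, so all of its orbits are closed, and it consists of stable points. Finally, stability in a closed invariant subvariety agrees with stability in the ambient variety.
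\end{proof}

Let $G$ be reductive and $X$ a geometrically irreducible generically free $G$-variety. A minimal parabolic subgroup $P\subseteq G_\alpha^\circ$ gives an equivariant rational map from $X$ to the scheme of parabolic subgroups of $G^\circ$. The component $Y$ containing the image is geometrically irreducible and $G$-invariant. We call it the \emph{flag variety of $X$}. The twist ${}^\alpha Y=G^\circ_\alpha/P$ is rational over $F$, of dimension $m(X)$.

\begin{prop}
\label{prop.shift}
Suppose in addition that $X$ is projective, with an ample linearized line bundle $L$. Then $X\times Y$ has stable points for $L^j\boxtimes\cN$, for some $j>0$ and some ample $G$-linearized $\cN$ on $Y$.
\end{prop}

\begin{proof}
We may suppose $L$ very ample. Apply Lemma \ref{lem.stable} to $G^\circ_\alpha$ and the tautological $F$-point of ${}^\alpha X$. Over $\overline F$ the twist is trivial, and the resulting line bundle on $Y$ comes from a character of a parabolic subgroup. It is therefore defined over a finite extension $k'/k$. We obtain an ample $G^\circ$-linearized $\cN_1$ on $Y_{k'}$, such that $L^{j_1}\boxtimes\cN_1$ has stable points for some $j_1>0$.

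Let $\cN$ be the norm of the bundle induced by $\cN_1$ along the finite \'etale $G$-equivariant map $G\times^{G^\circ}Y_{k'}\to Y$, of degree $e$. Over $\bar k$, the bundle $L^{ej_1}\boxtimes\cN$ is a tensor product of conjugates of $L^{j_1}\boxtimes\cN_1$. A general point is stable for each factor, hence for the product by the Hilbert--Mumford criterion. Stability for $G$ and for $G^\circ$ are the same.
\end{proof}

\section{Preliminaries: geometry}
\label{sec.geom}
A \emph{log model} $(\cX,D)$ consists of a regular flat projective $\fo$-scheme with $G$-action, whose generic fiber is a $G$-variety of dimension $n$, and an invariant normal crossing divisor containing the special fiber. We do not ask for simple normal crossings, and $G$ may permute the branches. A branch is \emph{vertical} if $t$ vanishes on it.

We use two results on quasi-excellent schemes of characteristic zero.
\begin{itemize}
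\item A reduced scheme with a nowhere dense closed subset has a projective resolution on which the preimage of the subset is a simple normal crossing divisor \cite{Temkin}, \cite[\S 2.2]{AT}.
\item Let $\varphi\colon\cX'\to\cX$ be the blow-up of an ideal, with both schemes regular, and let $D$ and $\varphi^{-1}(D)$ be normal crossing divisors. Then $\varphi$ factors into blow-ups and blow-downs of regular schemes, projective over $\cX$. On each of these the preimage of $D$ is a normal crossing divisor, and the centers are regular and have normal crossings with it \cite[Thm.\ 1.3.3]{AT}.
\end{itemize}
Both constructions commute with smooth surjective morphisms. Applying this to the action and the projection $G\times\cX\to\cX$, we see that they are equivariant when the given data are invariant.

\begin{defi}
\label{defn.T}
Let $x$ be a geometric point of the special fiber. A \emph{frame} at $x$ is a multiplicative map $\xi$, from the \'etale germs at $x$ of functions invertible off $D$ to $\kappa(x)^\times$, which is evaluation at $x$ on units and satisfies $\xi(t)=1$. We let $T=T(\cX,D)$ be the scheme of pairs $(x,\xi)$, taken as a disjoint union over the strata of $D$ in the special fiber.

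For $j\ge1$, let $T^{(j)}\to T$ be the finite \'etale morphism whose fiber over $(x,\xi)$ is the set of ordered partitions of the set of branches at $x$ into $j$ nonempty blocks if all of these branches are vertical, and is empty otherwise.
\end{defi}

Concretely, let $x_i$ be local equations of the branches and $t=u\prod x_i^{d_i}$, with $u$ a unit. A frame is a choice of a nonzero normal vector to each branch, with coordinates $\xi(x_i)$ satisfying $u(x)\prod\xi(x_i)^{d_i}=1$. Thus $T$ is a smooth $G$-scheme over $k$ of pure dimension $n$. A morphism of log models $\varphi\colon(\cX',D')\to(\cX,D)$, by which we mean an equivariant birational $\fo$-morphism with $\varphi^{-1}(D)\subseteq D'$, induces $T'\to T$ by pullback of functions. By resolving the closure of a graph, we can dominate any two log models with equivariantly birational generic fibers by a third.

Let $\Bir_n(T;G)$ be the free abelian group on the $n$-dimensional $G$-varieties with an equivariant map to $T$, up to equivariant birationality over $T$. The class of a disjoint union is the sum of the classes. Put
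\begin{equation}
\label{eqn.v}
v(\cX,D):=\sum_{j\ge1}(-1)^{j-1}[T^{(j)}].
\end{equation}
The ordered partitions index the cells of a barycentric subdivision. Using them makes all cancellations compatible with permutations of the branches.

\begin{lemm}
\label{lem.match}
Let $J\ne\emptyset$ and $L$ be finite sets. Each of the following sets has an involution that changes the number of blocks by one and commutes with the permutations of $J$ and of $L$:
\begin{itemize}
\item[(i)] the ordered partitions of $\{0\}\sqcup L$ whose last block is not $\{0\}$;
\item[(ii)] the pairs consisting of a subset $M\subseteq J$ and an ordered partition of $\{0\}\sqcup M\sqcup L$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) If $\{0\}$ is a block, merge it with the next block. Otherwise split $0$ off, immediately in front of its block.

(ii) Apply (i) for each $M$. In the remaining pairs the last block is $\{0\}$; enlarge it by $J\setminus M$. This identifies them with the ordered partitions of $\{0\}\sqcup J\sqcup L$ whose last block contains $0$ and is disjoint from $L$. Let $B$ be the last block that meets $J$. If $B\subseteq J$, merge it with the next block. Otherwise replace it by $B\cap J$, followed by $B\setminus J$.
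\end{proof}

\begin{prop}
\label{prop.inv}
Suppose that $G_{\bar k}$ does not contain $\G_a$. For every morphism of log models $\varphi\colon(\cX',D')\to(\cX,D)$ we have
\[ v(\cX',D')=v(\cX,D)\quad\text{in }\Bir_n(T;G). \]
\end{prop}

\begin{proof}
Adding nonvertical branches only removes nowhere dense subsets from the $T^{(j)}$, so we may take $D'=\varphi^{-1}(D)$. Since $\cX$ is regular, there is a $\varphi$-ample divisor supported on the exceptional locus. It has finitely many translates under $G(\bar k)$, whose sum $A$ is invariant. Then $\varphi$ is the blow-up of the invariant ideal $\varphi_*\cO(rA)$, for suitable $r>0$. By weak factorization we may suppose that $\varphi$ is the blow-up of a regular invariant center $Z$, of codimension at least $2$, having normal crossings with $D$. Let $E$ be the exceptional divisor. We may treat separately the components of $Z$ that lie in the special fiber and those that do not.

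Suppose that no component of $Z$ lies in the special fiber. Then $Z$ is transverse to each stratum that has only vertical branches. Where $Z$ lies in $D$, the divisor $E$ is a nonvertical branch of $D'$. Elsewhere the strata of $D'$ are blow-ups of those of $D$. Hence $T'^{(j)}$ and $T^{(j)}$ are birational over $T$.

Now let $Z$ lie in the special fiber. Nothing changes away from $Z$, so we compare the components lying over $Z$. At $x\in Z$, let $J$ be the set of branches containing $Z$, let $J_v\subseteq J$ be the nonempty subset of vertical ones, and let $L$ be the set of remaining branches. Locally, $Z$ is defined by $x_i$ for $i\in J$ and further parameters $y_1,\dots,y_b$. Let $N$ be the normal bundle of $Z$ in the intersection of the branches in $J$; it has rank $b$. Let $S\subset T$ be the locus where $x\in Z$ and all branches in $L$ are vertical. It is smooth of dimension $n-b$.

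A point $(x',\xi')\in T'$ over $Z$, with only vertical branches, maps to some $(x,\xi)\in S$. Its branches are indexed by $\{0\}\sqcup M\sqcup L$, where $0$ stands for $E$ and $M\subseteq J_v$. The point $x'$ and the normal vector to $E$ together amount to a nonzero vector $w\in\cN_{Z/\cX,x}$, and
\begin{equation}
\label{eqn.affine}
dx_i(w)=0\quad(i\in M),\qquad dx_i(w)=\xi(x_i)\quad(i\in J\setminus M).
\end{equation}
Conversely, $(x,\xi)$, $M$, and a nonzero solution $w$ determine $(x',\xi')$. Indeed, if $z$ is a local equation of $E$, then $w$ determines $\xi'(z)$, and we must have $\xi'(x_i/z)=\xi(x_i)/\xi'(z)$ for $i\in M$ and $\xi'(x_i)=\xi(x_i)$ for $i\in L$. The solutions of \eqref{eqn.affine} form a torsor under $N_x$, which contains $0$ only if $M=J$.

Let $S_j\to S$ be the finite \'etale cover parametrizing a subset $M\subseteq J_v$ and an ordered partition of $\{0\}\sqcup M\sqcup L$ into $j$ blocks. We have shown that the part of $T'^{(j)}$ over $Z$ is an equivariant $N$-torsor over $S_j$, with the zero section removed where $M=J$. By Lemma \ref{lem.split}, its class is
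\[ [N\times_ZS_j]-[S_j^*], \]
where $S^*_j\subseteq S_j$ is the open and closed part with $b=0$ and $M=J$.

By Lemma \ref{lem.match}(ii), applied to $J_v$ and $L$, the union of the $S_j$ with $j$ odd is equivariantly isomorphic over $S$ to the union of those with $j$ even. So the terms $[N\times_ZS_j]$ cancel in \eqref{eqn.v}. Let $C_j$ be the union of the components of $T^{(j)}$ lying over $Z$. These are the components where $b=0$ and all branches in $J\sqcup L$ are vertical. Lemma \ref{lem.match}(i), applied to $J\sqcup L$, gives
\[ -\sum_j(-1)^{j-1}[S_j^*]=\sum_j(-1)^{j-1}[C_j], \]
since the unmatched partitions are those of $J\sqcup L$ with the block $\{0\}$ appended. This is the required equality.
\end{proof}

\section{Equivariant Burnside volume}
\label{sec.volume}
Let $\Bir_{n,k}(G)$ be the free abelian group on the equivariant birational types of $n$-dimensional $G$-varieties over $k$. Define $\Bir_{n,K}(G)$ in the same way, using the types over $K$ that admit a log model.

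\begin{theo}
\label{thm.volume}
If $G_{\bar k}$ does not contain $\G_a$, there is a homomorphism
\[ \rho^G_t\colon\Bir_{n,K}(G)\to\Bir_{n,k}(G),\qquad [X]\mapsto\sum_{j\ge1}(-1)^{j-1}[T^{(j)}], \]
where the sum may be computed on any log model of $X$. For a smooth model, $\rho_t^G([X])=[X_0]$.
\end{theo}

\begin{proof}
Dominate two log models by a third, apply Proposition \ref{prop.inv}, and forget the maps to $T$. For a smooth model with $D=X_0$, we have $T^{(1)}=X_0$, and the other $T^{(j)}$ are empty.
\end{proof}

\begin{rema}
The sum of $(-1)^{j-1}$ over all ordered partitions of a nonempty set $I$ is $(-1)^{|I|-1}$. Hence, if the special fiber is a simple normal crossing divisor with invariant components, we recover the expression $\sum_I(-1)^{|I|-1}[\omega_I^{-1}(1)]$ of \cite[\S 5]{KT} and \cite[\S 6]{BnG}.
\end{rema}

\begin{proof}[Proof of Theorem \ref{thm.A}]
If $G_{\bar k}$ does not contain $\G_a$, then \eqref{eqn.S} follows from Theorem \ref{thm.volume}, as $[X_0]$ and $[X'_0]$ are basis elements.

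For the converse we may replace $k$ by a finite extension $k'$. Indeed, a smooth model over $k'[[t]]$ is also one over $\fo$, and we will distinguish special fibers by the dimension of their stabilizers. So the largest connected linear subgroup of $G$ has a split Borel subgroup $B$, with unipotent radical $U\ne1$. The quotient $G/B$ is projective.

Take a generically free representation $V$ of $B$ by upper triangular matrices. Multiplying the $(i,j)$ entry by $t^{j-i}$ gives a representation $V_t$ over $\fo$. It is isomorphic to $V$ over $K$, and $U$ acts trivially on its special fiber. The smooth models
\[ G\times^B\PP(V_t\oplus1)\qquad\text{and}\qquad G\times^B\PP(V_\fo\oplus1) \]
have isomorphic generic fibers. On the first special fiber all stabilizers have positive dimension, while the second is generically free.
\end{proof}

\section{Burnside volume of torsors}
\label{sec.torsors}
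In this section $G$ is reductive. Let $\Bir^{\mathrm{free}}_{n,k}(G)$ and $\Bir^{\mathrm{free}}_{n,K}(G)$ be the free abelian groups on all types of $n$-dimensional generically free $G$-varieties over $k$ and over $K$.

For a regular scheme $\cB$ with a normal crossing divisor $D$, let $\sqrt[r]{(\cB,D)}$ be the $r$th root stack of the associated log structure \cite{BV}. It is regular, and \'etale locally it parametrizes $r$th roots of the line bundles $\cO(D_i)$, with their sections, for the branches $D_i$. A morphism $f\colon\cB'\to\cB$ with $f^{-1}(D)\subseteq D'$ induces
\[ \sqrt[r']{(\cB',D')}\to\sqrt[r]{(\cB,D)},\qquad r\mid r', \]
by taking tensor products of roots.

Let $(\cB,D)$ be a log model for the trivial group. A frame at $x$ trivializes $\cO(D_i)|_x$ for each branch through $x$, so the trivial line with the zero section is an $r$th root. This defines a morphism
\begin{equation}
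\label{eqn.lift}
T(\cB,D)\to\sqrt[r]{(\cB,D)};
\end{equation}
cf.\ the treatment of punctured normal bundles in \cite[\S 3]{DM}. It is compatible with morphisms of log models, since frames and roots are transported by the same tensor products.

\begin{defi}
Let $X$ be a generically free $G$-variety over $K$, with generic torsor $(F,\alpha)$. A \emph{torsor model} of $X$ is a log model $(\cB,D)$ for the trivial group, with function field $F$, together with a $G$-torsor $\cP$ on some $\sqrt[r]{(\cB,D)}$ whose generic fiber is $\alpha$.
\end{defi}

\begin{prop}
\label{prop.kirwan}
Let $\cX$ be a smooth model with an ample linearized line bundle, such that $X_0$ is generically free and has stable points. There exist a smooth projective $\fo$-scheme $\cB$ with irreducible fibers, a relative simple normal crossing divisor $\Delta$, and a $G$-torsor $\cP$ on some $\sqrt[r]{(\cB,\Delta)}$, with the following property. Over an open subset of $\cB\setminus\Delta$ that meets the special fiber, $\cP$ is equivariantly isomorphic to an open subscheme of $\cX$.
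\end{prop}

\begin{proof}
The stack $[\cX^{ss}/G]$ is irreducible and smooth over $\fo$. It has a projective good moduli space, whose formation commutes with passage to the special fiber. Its stable locus is therefore open and meets the special fiber, and so does the open subset of stable points with trivial stabilizer.

We apply Kirwan's procedure \cite{Kirwan}, in the relative form of Edidin and Rydh \cite[Thm.\ 2.11]{ER}. This gives a tame stack $\mathfrak Y$, smooth over $\fo$, with projective coarse space, and a morphism $\mathfrak Y\to[\cX^{ss}/G]$ that is an isomorphism over the stable locus. Next we apply the relative destackification theorem of Bergh and Rydh \cite{Bergh}, \cite[\S 1]{BR}. As $\mathfrak Y$ has trivial generic stabilizer, it gives a sequence of blow-ups and root constructions $\mathfrak Y'\to\mathfrak Y$, with centers smooth over $\fo$, such that the coarse space $\cB$ of $\mathfrak Y'$ is smooth and projective over $\fo$, and $\mathfrak Y'$ is an iterated root stack along a relative simple normal crossing divisor $\Delta\subset\cB$.

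For sufficiently divisible $r$, the composite
\[ \sqrt[r]{(\cB,\Delta)}\to\mathfrak Y'\to[\cX^{ss}/G]\to BG \]
defines $\cP$. The centers, being smooth over $\fo$, are nowhere dense in the special fiber. This gives the required open subset. The special fiber of $\cB$ is smooth, and it is connected because $\cB$ is connected and proper over $\fo$.
\end{proof}

\begin{theo}
\label{thm.torsorvolume}
Every generically free $G$-variety over $K$ has a torsor model. There is a homomorphism
\[ \sigma^G_t\colon\Bir^{\mathrm{free}}_{n,K}(G)\to\Bir^{\mathrm{free}}_{n,k}(G),\qquad
[X]\mapsto\sum_{j\ge1}(-1)^{j-1}[\cP|_{T^{(j)}}], \]
where the sum may be computed on any torsor model, using \eqref{eqn.lift}. For $\cX$ as in Proposition \ref{prop.kirwan}, we have $\sigma^G_t([X])=[X_0]$.
\end{theo}

\begin{proof}
Embed $G$ in $SL_N$, and let $V$ be the space of $N\times N$ matrices with left multiplication. The points of $GL_N\subset\PP(V\oplus1)$ are stable and have trivial stabilizer. Let $(\cV,\Delta)$ be the result of applying Proposition \ref{prop.kirwan} to $\PP(V\oplus1)_\fo$. Given $(F,\alpha)$, the twist ${}^\alpha V$ is a vector space by Hilbert's Theorem 90, so its $F$-points are dense. Hence $\alpha$ is the pullback of the torsor on $\cV\setminus\Delta$ under an $\fo$-morphism from $\Spec(F)$. By resolution, this extends to $\cB\to\cV$ for a log model $(\cB,D)$ of $F$, with $D$ containing the preimage of $\Delta$. Pullback along the map of root stacks gives a torsor model.

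Given two torsor models, dominate both by a log model $(\cB'',D'')$ and pass to a common value of $r$. Apply Proposition \ref{prop.inv} for the trivial group, followed by the homomorphism $[Y\to T]\mapsto[\cP|_Y]$. This shows that each sum is unchanged by pullback to $\cB''$. The two torsors on $\sqrt[r]{(\cB'',D'')}$ are generically isomorphic. By Lemma \ref{lem.torsor} they are isomorphic at the generic points of each $T''^{(j)}$, so the two sums agree term by term.

For the last assertion, use Proposition \ref{prop.kirwan} and take $D=\Delta\cup B_0$, where $B_0$ is the special fiber of $\cB$. Then $T^{(1)}=B_0\setminus\Delta$, the other $T^{(j)}$ are empty, and $\cP|_{T^{(1)}}\sim_GX_0$.
\end{proof}

\section{Specialization}
\label{sec.spec}

\begin{lemm}
\label{lem.LN}
In the setting of Theorem \ref{thm.B}\emph{(ii)}, let $Y$ be a projective $G$-variety over $k$. If there is an equivariant rational map $X_0\dashrightarrow Y$, then there is also one from $X'_0$.
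\end{lemm}

\begin{proof}
Let $(F',\alpha')$ be the generic torsor of $X'_0$. Extend scalars to $F'[[t]]$ and twist both models by $\alpha'$. The tautological point of ${}^{\alpha'}X'_0$ lifts, by Hensel's lemma, to an $F'((t))$-point of ${}^{\alpha'}X'$. By the Lang--Nishimura lemma, ${}^{\alpha'}X$ has an $F'((t))$-point. This specializes to an $F'$-point of the smooth variety ${}^{\alpha'}X_0$. A second application of the Lang--Nishimura lemma gives an $F'$-point of ${}^{\alpha'}Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Part (i) follows from Theorem \ref{thm.torsorvolume}.

For (ii), suppose first that $G$ is reductive. Let $\alpha$, $\alpha'$ be the generic torsors and $Y$, $Y'$ the flag varieties of $X_0$, $X'_0$. By Lemma \ref{lem.LN}, ${}^{\alpha'}Y$ has a rational point, so $\dim Y\le\dim Y'$. By symmetry the dimensions are equal. The rational point is thus a minimal parabolic subgroup, so $Y=Y'$ and $m(X_0)=m(X'_0)=m$.

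The normal projective $\fo$-schemes $\cX$ and $\cX'$ carry ample linearized line bundles: by \cite{Sum} this holds for $G^\circ$, and we may take norms. Proposition \ref{prop.shift} shows that $\cX\times Y$ and $\cX'\times Y$ satisfy the hypotheses of (i). Since ${}^\alpha Y$ and ${}^{\alpha'}Y$ are rational,
\[ X_0\times\PP^m\sim_GX_0\times Y\sim_GX'_0\times Y\sim_GX'_0\times\PP^m. \]

In general, choose a Levi decomposition $G=U\rtimes H$, with $U$ unipotent of dimension $u$ and $H$ reductive \cite{Mostow}. The twist ${}^\alpha(G/H)$ is a torsor under the unipotent group ${}^\alpha U$, hence is an affine space over $F$. It follows that
\begin{equation}
\label{eqn.levi}
G\times^HX_0\cong G/H\times X_0\sim_GX_0\times\PP^u,
\end{equation}
and likewise for $X'_0$. It also follows that $\alpha$ is induced from an $H$-torsor $\beta$, and that $k(X_0)^H$ is purely transcendental over $F$. Pushing out along $G\to H$, we see that the generic torsor of the $H$-variety $X_0$ is the base change of $\beta$. Minimal parabolic subgroups stay minimal under purely transcendental extensions, and $G_\alpha={}^\alpha U\rtimes H_\beta$. So the invariant of $X_0$ as an $H$-variety is $m(X_0)-u$, and similarly for $X'_0$. The reductive case gives $m(X_0)=m(X'_0)=m$ and
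\[ X_0\times\PP^{m-u}\sim_HX'_0\times\PP^{m-u}. \]
We induce from $H$ to $G$ and conclude by \eqref{eqn.levi}.
\end{proof}

\begin{coro}
\label{cor.lin}
Let $G$ be a reductive group such that $G_\beta^\circ$ is anisotropic for some $G$-torsor $\beta$ over some extension of $k$, e.g., $PGL_r$ or $O_r$. Let $V$ be a generically free representation of $G$, and $\cX$ a smooth model with $X_0$ generically free. If $X\sim_GV_K$, then $X_0\sim_GV$.
\end{coro}

\begin{proof}
Let $Y$ be the flag variety of $V$. Twisting $V\dashrightarrow Y$ by $\beta$ gives a rational point of ${}^\beta Y$, so $Y$ is a point and $m(V)=0$. Apply Theorem \ref{thm.B}(ii) with $\cX'=\PP(V\oplus1)_\fo$.
\end{proof}

\section{Failure of specialization}
\label{sec.fail}
In this section $k$ is algebraically closed. The invariants that distinguish the special fibers below are instances of the determinant invariant of Reichstein and Youssin \cite{RY}; we verify directly what is needed.

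\begin{exam}
\label{exa.basic}
Let $\G_a\rtimes\G_m$ act on $\cS=\PP^2_\fo$, in affine coordinates $(a,c)$, by
\[ u\cdot(a,c)=(a+tu,\;c+2ua+tu^2),\qquad \lambda\cdot(a,c)=(\lambda a,\lambda^2c). \]
Let $S_0$ and $S_1$ be the surfaces over $k$ obtained by setting $t=0$ and $t=1$ in these formulas. The substitution $(a,c)=(ta',tc')$ identifies the generic fiber of $\cS$ with $(S_1)_K$. The group $\G_a$ acts generically freely on $S_0$ and $S_1$, and
\[ k(S_0)^{\G_a}=k(a),\qquad k(S_1)^{\G_a}=k(a^2-c). \]
Let $\ell\ge5$ be prime. Then $\mu_\ell$ acts faithfully on both quotient lines, so $\G_a\rtimes\mu_\ell$ acts generically freely on both surfaces. The tangent weights at the two fixed points are $\pm1$ on the first line and $\pm2$ on the second. Hence $S_0$ and $S_1$ are not equivariantly birational, and \eqref{eqn.S} fails for $\cS$ and $(S_1)_\fo$.
\end{exam}

\begin{theo}
\label{thm.fail}
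The implication \eqref{eqn.S} fails for smooth models with generically free special fibers, for each of the following groups:
\begin{itemize}
\item[(i)] $G\times\mu_\ell$, where $G$ is any linear algebraic group with $G^\circ$ not nilpotent and $\ell$ is a suitable prime; for reductive $G$ one may take $\ell=5$;
\item[(ii)] the connected semisimple group $PGL_2\times PGL_5$.
\end{itemize}
\end{theo}

\begin{proof}
(i) A Borel subgroup $B=U\rtimes Q$ of $G^\circ$ is not nilpotent, so its maximal torus $Q$ has a nontrivial weight $\psi$ on the abelianization of $\Lie(U)$. Exponentiating, we obtain a homomorphism $B\to\G_a\rtimes\G_m$ that extends $\psi$, and a subgroup $U_1\subseteq U$, normalized by $Q$, that maps isomorphically to $\G_a$. Choose a prime $\ell\ge5$ and a subgroup $\Gamma\subset Q$ that $\psi$ maps isomorphically to $\mu_\ell$. For reductive $G$, the weight $\psi$ is a simple root and we may take $\Gamma=\psi^\vee(\mu_5)$.

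Let $B\times\Gamma$ act on $B/U_1$ by left and right multiplication. Let $Z$ be a smooth projective equivariant compactification, with an ample linearized line bundle; this exists by \cite{Sum} and equivariant resolution. Put
\[ \cX=G\times^B(Z\times\cS),\qquad \cX'=G\times^B(Z\times S_1)_\fo, \]
where $\Gamma$ acts only on $Z$. These are smooth models for $G\times\Gamma$ with isomorphic generic fibers. Their special fibers have dense open subsets $G\times^{U_1}S_i$, for $i=0,1$, on which
\[ \gamma\cdot[g,y]=[g\gamma^{-1},\gamma y],\qquad\gamma\in\Gamma. \]
So $G$ acts generically freely, and the fields of $G$-invariants, with their $\Gamma$-actions, are the two fields of Example \ref{exa.basic}. These actions are faithful and not isomorphic.

(ii) Take $G=PGL_2$ and $\Gamma=\mu_5$. Embed $A=\Gamma\times\mu_5$ in $PGL_5$ as the image of the Heisenberg group. In the construction above, replace $B/U_1$ by
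\[ PGL_5\times^A(B/U_1\times\A^1), \]
where the second factor of $A$ scales $\A^1$. The special fibers are generically free, and their quotients by $PGL_2$ are birational to $PGL_5\times^A\A^2$. Here $A$ acts on $\A^2$ with weights $(e,0)$ and $(0,1)$, where $e=1$ for $X_0$ and $e=2$ for $X'_0$.

Let $x$, $y$ be the fifth powers of the coordinates of $\A^2$. For a suitable choice of root of unity, the same in both cases, the generic $PGL_5$-torsor has Brauer class $e^{-1}(x,y)_5$ over $k(x,y)$. Let $\nu$ be a valuation of $k(x,y)/k$ with value group $\Z^2$, ordered lexicographically. The iterated residue of $(x,y)_5$ at $\nu$ is $\pm\det(\nu(x),\nu(y))$ modulo $5$. If this determinant is a nonzero integer, then distinct monomials have distinct values. In that case $\nu(x)$ and $\nu(y)$ generate the value group, and the determinant is $\pm1$; this case occurs. The nonzero iterated residues of the Brauer class are therefore exactly $\pm e^{-1}\in\Z/5\Z$. They distinguish $e=1$ from $e=2$.
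\end{proof}

Together with Theorem \ref{thm.A}, this gives:

\begin{coro}
For reductive $G$, the implication \eqref{eqn.S} holds for all smooth models of $G\times\mu_5$ with generically free special fibers if and only if $G^\circ$ is a torus.
\end{coro}

\section{Positive residue characteristic}
\label{sec.wild}
We now let $k$ be algebraically closed of characteristic $p>0$, and allow $\fo$ to be any complete DVR with residue field $k$ and fraction field $K$. In mixed characteristic the construction below uses the Kummer--Artin--Schreier coordinate of \cite{SOS}. For $p=2$, a related phenomenon is implicit in the liftability of actions of the Klein four-group on curves \cite{Pagot}.

\begin{theo}
\label{thm.wild}
Let $G=(\Z/p\Z)^2$. There exist $\fo$, which may be chosen of characteristic $0$ or of characteristic $p$, and infinitely many smooth projective $\fo$-schemes of relative dimension $2$ with $G$-action, with the following properties. Their generic fibers are equivariantly isomorphic. Their special fibers are irreducible, have faithful actions, and are pairwise not equivariantly birational.
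\end{theo}

\begin{proof}
We choose an elliptic curve $\cE$ over $\fo$, with fibers $E$ and $E_0$, and a section of order $p$ that reduces to zero. Let $\epsilon\ne0$ be the value of a formal parameter on this section.
\begin{itemize}
\item In mixed characteristic, take $\fo=W(k)[\zeta]$, with $\zeta$ a primitive $p$th root of unity, and a lift of an ordinary curve. Its formal group is $\widehat\G_m$, so we may take $\epsilon=\zeta-1$.
\item In equal characteristic, take a generically ordinary deformation of a supersingular curve, and extend the base so that a point of order $p$ is rational.
\end{itemize}
Let $\tau$ denote translation by the section, acting on functions, and let $R$ be the local ring of $\cE$ at the generic point of $E_0$. The operator $(\tau-1)/\epsilon$ preserves $R$ and induces a nonzero translation-invariant derivation $\delta$ of $k(E_0)$.

Let $X=E\times\PP^1$, with coordinate $w$ on $\PP^1$. Let $\tau$ act on $E$, and let $\sigma$ act on $\PP^1$ by $w\mapsto\zeta w$ in mixed characteristic, respectively $w\mapsto w+1$ in equal characteristic. This is an action of $G=\langle\sigma,\tau\rangle$. For $h\in R^\times$, put
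\[ c=\frac{hw-1}{\epsilon},\qquad\text{respectively}\qquad c=w+\frac h\epsilon. \]
Then, in the two cases,
\begin{align*}
\sigma c&=\zeta c+1,& \tau c&=\frac{\tau h}{h}\,c+\frac{\tau h-h}{\epsilon h},\\
\sigma c&=c+1,& \tau c&=c+\frac{\tau h-h}{\epsilon}.
\end{align*}
So the lattice $R\oplus Rc\subset K(E)\oplus K(E)w$ is $G$-invariant. Together with $\cO_E\oplus\cO_Ew$ it defines an equivariant reflexive coherent sheaf on $\cE$. This is locally free, as $\cE$ is regular of dimension $2$. The associated $\PP^1$-bundle $\cX_h$ is smooth and projective over $\fo$, with generic fiber $X$. Its special fiber has function field $k(E_0)(c)$. Here $G$ acts trivially on $k(E_0)$, and
\[ \sigma c=c+1,\qquad\tau c=c+b_h,\qquad b_h=\delta\bar h/\bar h,\quad\text{respectively}\quad b_h=\delta\bar h. \]
The action is faithful when $b_h$ is nonconstant.

We claim that the degree of $b_h\colon E_0\to\PP^1$ is an equivariant birational invariant. An equivariant $k$-isomorphism $\theta\colon k(E_0)(c')\to k(E_0)(c)$ between the fields attached to $h'$ and $h$ preserves $k(E_0)$, since the ruling is the Albanese map. So $\theta(c')=g(c)$ for a fractional linear transformation $g$ over $k(E_0)$, with $g(c+1)=g(c)+1$. Then $g$ fixes $\infty$ and is a translation. Equivariance for $\tau$ now gives $\theta(b_{h'})=b_h$, which proves the claim.

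The vector field $\delta$ vanishes nowhere, so every simple pole of $\bar h$ is a pole of $b_h$. Since $\bar h\in k(E_0)^\times$ is arbitrary, the degree of $b_h$ is unbounded.
\end{proof}

\end{document}
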